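# A short proof of the stochastic heat equation limit of the $q$-Whittaker growth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin, Corwin and Toninelli proved that the $q$-Whittaker particle system on the torus converges, as $q\to1$, to a system of linear SDEs whose large-scale covariance is that of the two-dimensional additive stochastic heat equation. We give a short, self-contained proof of both steps. The first is a pathwise Gronwall argument that does not use the stationary measure. The second is a single comparison of two exponentials. It also gives an explicit error bound, from which the Gaussian free field limit of the stationary state follows.

## 1. Results

### The particle system

Fix integers $\ell\ge1$ and $m>m_2\ge1$, and put
$$D=\ell/m,\qquad C=Dm_2/m,\qquad B=D-C .$$
Let $q=e^{-\epsilon}$, with $\ell/\epsilon$ an integer. There are $m$ periodic rows of length $\ell/\epsilon$, each carrying $m$ particles. As in [BCT], the particles are labelled by
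$$\mathcal R_m=\mathbb Z^2/\big(\mathbb Z(m,0)+\mathbb Z(-m_2,m)\big).$$
We lift their positions to integers $x_p$, $p\in\mathbb Z^2$, so that the displacement $x_p-X_p$ from the crystal $X_p=(Dp_1+Cp_2)/\epsilon$ is a function on $\mathcal R_m$. The gaps
$$B_p=x_{p+(1,-1)}-x_p-1,\qquad C_p=x_p-x_{p-(0,1)},\qquad D_p=x_p-x_{p-(1,0)}-1$$
are nonnegative. The clock of $p\in\mathcal R_m$ rings at rate
$$\lambda_p(x)=\frac{(1-q^{B_p})(1-q^{D_p+1})}{1-q^{C_p+1}} .$$
When it rings, $p$ moves one step to the right. If $C_{p+(0,1)}=0$, it pushes $p+(0,1)$ along with it, and so on upwards.

Put
$$v=\frac{(1-e^{-B})(1-e^{-D})}{1-e^{-C}},\qquad \beta=\frac1{e^B-1},\qquad\gamma=\frac1{e^C-1},\qquad\alpha=\frac1{e^D-1},$$
and define
$$(Af)_p=v\big[\beta(f_{p+(1,-1)}-f_p)+\gamma(f_{p-(0,1)}-f_p)-\alpha(f_{p-(1,0)}-f_p)\big].\tag{1}$$

**Theorem 1** ([BCT, Theorem 1]). *Let*
$$\eta_{p,t}=\sqrt\epsilon\,\big(x_p(t/\epsilon)-X_p-vt/\epsilon\big),\qquad \eta_t=(\eta_{p,t})_{p\in\mathcal R_m}.$$
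*If the initial configurations satisfy $\eta_0\to\bar\xi$ as $\epsilon\to0$, then $\eta$ converges weakly, as a process, to the solution of*
$$d\xi_t=A\xi_t\,dt+\sqrt v\,dW_t,\qquad \xi_0=\bar\xi,\tag{2}$$
*where $W$ is a standard Brownian motion in $\mathbb R^{\mathcal R_m}$.*

### The covariance

Following [BCT], we study (2) for any $v>0$ and a general translation-invariant operator
$$(Af)_p=\sum_{n\in\mathbb Z^2}A_nf_{p+n},$$
with real summable coefficients independent of $m$. Write
$$K=[-\pi,\pi]^2,\qquad \hat A(k)=\sum_nA_ne^{ik\cdot n},\qquad \hat R(k)=\hat A(k)+\hat A(-k)=2\operatorname{Re}\hat A(k).$$
The hypotheses of [BCT] are the following.

> **(H)** The function $\hat A$ is smooth, $\hat A(0)=0$, and $\hat R<0$ on $K\setminus\{0\}$. Moreover $\hat R(k)=-Q(k)+O(|k|^3)$, where $Q(k)=k\cdot Sk$ and $S$ is symmetric positive definite.

Section 3 shows that the operator (1) satisfies (H). Choose $V$ with $VSV^T=I$, and put
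$$U=i\nabla\hat A(0)\in\mathbb R^2,\qquad w=\sqrt{\det S},\qquad \kappa=\frac v{4\pi w}.$$
The constants implied by $\lesssim$ depend only on $A$ and $v$. When $m\to\infty$, the twist $m_2$ may depend arbitrarily on $m$.

**Theorem 2.** *Assume (H). For $0\le s\le t$ and $y\in\mathbb Z^2$, the covariance $\operatorname{Cov}(\xi_{p,t},\xi_{p+y,s})$ does not depend on $\bar\xi$ or $p$, and it has a limit $\mathbb W_y(t,s)$ as $m\to\infty$. With $H=V(y+(t-s)U)$,*
$$\mathbb W_y(t,s)=\kappa\int_{1+(t-s)/2}^{1+(t+s)/2}e^{-|H|^2/(4a)}\,\frac{da}a+j(t,s,y),\tag{3}$$
*where*
$$|j(t,s,y)|\lesssim\frac1{1+\sqrt{t-s}+|H|}.\tag{4}$$

Theorem 2 of [BCT] is (3) together with the assertion that $j$ is bounded and tends to $0$ as $\max(t-s,|y|)\to\infty$. Since $|y|\lesssim|H|+(t-s)$, the bound (4) gives $|j|\lesssim(1+t-s+|y|)^{-1/2}$, which implies that assertion.

**Corollary 3** (stochastic heat equation limit). *Assume (H), and let*
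$$h^\delta(x,t)=\xi_{\lfloor tU/\delta+V^{-1}x/\sqrt\delta\rfloor,\;t/\delta}.$$
*For $0<s\le t$ and $(x,t)\ne(x',s)$,*
$$\lim_{\delta\to0}\lim_{m\to\infty}\operatorname{Cov}\big(h^\delta(x,t),h^\delta(x',s)\big)=\kappa\int_{(t-s)/2}^{(t+s)/2}e^{-|x-x'|^2/(4a)}\,\frac{da}a .\tag{5}$$
*This is the covariance of the solution of $\partial_th=\frac12\Delta h+\sqrt{v/w}\,\dot W$ on $\mathbb R^2$ with deterministic initial data, where $\dot W$ is space-time white noise.*

Multiplying $h^\delta$ by $(8\kappa)^{-1/2}$ gives the covariance formula of [BCT, Corollary 3].

### Previous work and what is new

Theorems 1 and 2, with a qualitative error term, form the main result of [BCT]. Chen [Ch] later proved that the rescaled solutions of (2) converge to the stochastic heat equation as distribution-valued processes. His theorem concerns smeared fields rather than the pointwise estimate (3), and he refers to [BCT] for Theorem 1 and for the verification of (H). We do not reprove his theorem. Borodin, Corwin and Ferrari [BCF] treat a triangular version of the model by contour integrals. I know of no proof of the torus theorems simpler than the one in [BCT].

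The three parts of that proof are replaced as follows.

| Step | Proof in [BCT] | Proof here |
|---|---|---|
| SDE limit | Stationarity of the Gibbs measure (the main theorem of [CT]), $q$-Pochhammer asymptotics, negativity of $\hat R$, an exit-time estimate, and a martingale-problem convergence theorem | Donsker's theorem for the Poisson clocks, then Gronwall's inequality |
| Hypothesis (H) | Classification of the critical points of $\hat R$ | Cauchy–Schwarz |
| Covariance | Six successive modifications of a Fourier integral, with a cutoff and case distinctions in $s$, $t-s$ and $y$ | One pointwise inequality, valid for all parameters |

The contribution is this shorter proof and the rate (4). Because of the rate, the stationary result [BCT, Theorem 3] needs no separate Fourier asymptotics; we deduce it in Section 5.

The tools are classical. The Poisson time change is Kurtz's method [K]. The comparison in Section 4 is modelled on the Fourier proof of the local central limit theorem, as in [LL, Chapter 2]. The time-integral form (9) of the covariance also appears in [Ch, Section 2]. No result of [BCT], [CT] or [Ch] is used.

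## 2. Proof of Theorem 1

Let $N_p$, $p\in\mathcal R_m$, be independent Poisson processes of rate one. Construct the dynamics jump by jump so that, by time $t/\epsilon$, clock $p$ has rung $N_p(\theta_p(t)/\epsilon)$ times, where
$$\theta_p(t)=\int_0^t\lambda_p(x(u/\epsilon))\,du .$$
By the lack of memory of the exponential law, this is the required Markov chain. It does not explode, since $\lambda_p\le1/(1-q)$.

Set $Z^\epsilon_p(u)=\sqrt\epsilon\,(N_p(u/\epsilon)-u/\epsilon)$. By Donsker's theorem, $Z^\epsilon$ converges weakly to a standard Brownian motion $W$. Along any sequence $\epsilon\to0$, Skorokhod's representation theorem lets us choose the clocks, depending on $\epsilon$, so that $Z^\epsilon\to W$ locally uniformly almost surely. Define $\xi$ by
$$\xi_t=\bar\xi+W(vt)+\int_0^tA\xi_u\,du .\tag{6}$$
This process has the law of the solution of (2). We show that $\eta\to\xi$ locally uniformly on every outcome for which $Z^\epsilon\to W$.

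Fix such an outcome and $T>0$. Constants in this section may depend on both. Let
$$T_\epsilon=T\wedge\inf\{t:|\eta_t-\xi_t|\ge1\}.$$
On $[0,T_\epsilon)$ the path $\eta$ is bounded uniformly in $\epsilon$. By definition,
$$\begin{aligned}
\epsilon B_p&=B+\sqrt\epsilon\,(\eta_{p+(1,-1)}-\eta_p)-\epsilon,\\
\epsilon(C_p+1)&=C+\sqrt\epsilon\,(\eta_p-\eta_{p-(0,1)})+\epsilon,\\
\epsilon(D_p+1)&=D+\sqrt\epsilon\,(\eta_p-\eta_{p-(1,0)}).
\end{aligned}$$
For small $\epsilon$ this has two consequences.

First, all $C_p$ are positive on $[0,T_\epsilon)$. Hence no particle is pushed up to and including time $T_\epsilon$.

Second, $\lambda_p$ is the value of $(b,c,d)\mapsto(1-e^{-b})(1-e^{-d})/(1-e^{-c})$ at the three displayed quantities. At $(B,C,D)$ this function has value $v$ and gradient $v(\beta,-\gamma,\alpha)$. Taylor's formula gives $\lambda_p=v+\sqrt\epsilon\,(A\eta)_p+O(\epsilon)$ on $[0,T_\epsilon)$, so
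$$\theta_p(t)=vt+\sqrt\epsilon\int_0^t(A\eta_u)_p\,du+O(\epsilon),\qquad t\le T_\epsilon .$$

It follows that, uniformly for $t\le T_\epsilon$,
$$\begin{aligned}
\eta_{p,t}&=\eta_{p,0}+Z_p^\epsilon(\theta_p(t))+\frac{\theta_p(t)-vt}{\sqrt\epsilon}\\
&=\bar\xi_p+W_p(vt)+\int_0^t(A\eta_u)_p\,du+o(1).
\end{aligned}\tag{7}$$
The second line uses $\theta_p(t)=vt+O(\sqrt\epsilon)$, the convergence $Z^\epsilon\to W$, and the continuity of $W$. Subtracting (6) from (7) and applying Gronwall's inequality gives
$$\sup_{t\le T_\epsilon}|\eta_t-\xi_t|\le o(1)\,e^{\|A\|T}\to0 .$$
If $T_\epsilon<T$, right-continuity makes this supremum at least $1$. So $T_\epsilon=T$ for all small $\epsilon$, and the theorem follows. ∎

## 3. The operator (1) satisfies (H)

Clearly $\hat A$ is smooth and $\hat A(0)=0$. With $u=e^{ik_1}-e^{ik_2}$ and $u'=e^{ik_2}-1$, formula (1) gives
$$-\hat R(k)/v=\beta|u|^2+\gamma|u'|^2-\alpha|u+u'|^2 .$$
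By Cauchy–Schwarz, $\alpha|u+u'|^2\le\rho\,(\beta|u|^2+\gamma|u'|^2)$, where
$$\rho=\alpha\Big(\frac1\beta+\frac1\gamma\Big)=1-\frac{(e^B-1)(e^C-1)}{e^{B+C}-1}<1 .$$
Therefore, on $K$,
$$-\hat R(k)\gtrsim|u|^2+|u'|^2\gtrsim|e^{ik_1}-1|^2+|e^{ik_2}-1|^2\gtrsim|k|^2 .$$
This shows both that $\hat R<0$ on $K\setminus\{0\}$ and that $Q$ is positive definite. ∎

Explicitly, $Q(k)=v[\beta(k_1-k_2)^2+\gamma k_2^2-\alpha k_1^2]$. Thus $\det S=v^2(\beta\gamma-\alpha\beta-\alpha\gamma)=v^2\alpha$, and $v/w=\sqrt{e^D-1}$.

## 4. Proof of Theorem 2

Write $\tau=t-s$ and $z=y+\tau U$, so that $H=Vz$. The idea is to compare the lattice and continuum covariances before integrating over time. The singular factor $1/\hat R$ then never appears.

**Step 1: an exact formula for $j$.** The solution of (2) is
$$\xi_t=e^{tA}\bar\xi+\sqrt v\int_0^te^{(t-u)A}\,dW_u .$$
By the Itô isometry, the covariance matrix of $\xi_t$ and $\xi_s$ is $v\int_0^se^{(\tau+r)A}e^{rA^T}dr$.

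The characters $p\mapsto e^{ik\cdot p}$ of $\mathcal R_m$ are indexed by
$$\mathcal K_m=\Big\{\tfrac{2\pi}m\big(n_1,\;n_2+\tfrac{m_2}mn_1\big):0\le n_1,n_2<m\Big\}\subset(\mathbb R/2\pi\mathbb Z)^2 .$$
They diagonalize $A$ and $A^T$, with eigenvalues $\hat A(k)$ and $\hat A(-k)$. Hence
$$\operatorname{Cov}(\xi_{p,t},\xi_{p+y,s})=\frac v{m^2}\sum_{k\in\mathcal K_m}e^{-ik\cdot y}\int_0^se^{\tau\hat A(k)+r\hat R(k)}\,dr,\tag{8}$$
which does not depend on $\bar\xi$ or $p$. The squares of side $2\pi/m$ centred at the points of $\mathcal K_m$ tile the torus. So (8) is a Riemann sum, and it converges to
$$\mathbb W_y(t,s)=\frac v{4\pi^2}\int_0^s\!\!\int_Ke^{\Phi(k)}e^{-ik\cdot z}\,dk\,dr,\qquad \Phi=\tau(\hat A+iU\cdot k)+r\hat R .\tag{9}$$

Put $a=1+\tau/2+r$. Since $S^{-1}=V^TV$, the Gaussian integral formula reads
$$\frac v{4\pi^2}\int_{\mathbb R^2}e^{-aQ(k)}e^{-ik\cdot z}\,dk=\frac\kappa a\,e^{-|H|^2/(4a)} .$$
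Its integral over $0\le r\le s$ is the main term of (3). Subtracting it from (9), we get
$$j=\frac v{4\pi^2}\int_{\mathbb R^2}G(k)e^{-ik\cdot z}\,dk,\qquad G=\int_0^sF\,dr,\qquad F=\mathbf 1_Ke^{\Phi}-e^{-aQ}.\tag{10}$$

**Step 2: a pointwise bound.** By (H) and compactness, there is $c>0$ such that $-\hat R\ge2c|k|^2$ on $K$ and $Q\ge2c|k|^2$ on $\mathbb R^2$. Since $\operatorname{Re}\Phi=(a-1)\hat R$ and $K$ is bounded,
$$\mathbf 1_K|e^\Phi|+e^{-aQ}\lesssim e^{-2ca|k|^2}.$$
The difference of the two exponents is
$$E=\Phi+aQ=Q+\tau\big(\hat A+iU\cdot k+\tfrac12Q\big)+r\big(\hat R+Q\big).$$
The real part of $\hat A$ is even and its imaginary part is odd. So the first bracket is $O(|k|^3)$ and the second is $O(|k|^4)$. Both are smooth, and Taylor's formula gives
$$|E|+|k||\nabla E|\lesssim|k|^2+\tau|k|^3+r|k|^4\qquad\text{on }K .$$
Inside $K$, the mean value inequality and direct differentiation give
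$$|F|\le|E|\max(|e^\Phi|,e^{-aQ}),\qquad \nabla F=e^\Phi\nabla E-aF\,\nabla Q .$$
Combining these bounds,
$$|F|+|k||\nabla F|\lesssim\big(|k|^2+\tau|k|^3+r|k|^4\big)(1+a|k|^2)\,e^{-2ca|k|^2}.$$
This also holds outside $K$, because there $F=-e^{-aQ}$ and $|k|\ge1$.

Since $r\le a$, the right side is $\lesssim(1+\tau|k|)\,|k|^2e^{-ca|k|^2}$. Integration in $r$ cancels the factor $|k|^2$. With $b=1+\tau/2$, we obtain, uniformly in $s$,
$$|G(k)|+|k||\nabla G(k)|\lesssim(1+\tau|k|)\,e^{-cb|k|^2},\qquad k\notin\partial K .\tag{11}$$

**Step 3: integration.** For $n>-2$, the integral $\int_{\mathbb R^2}|k|^ne^{-cb|k|^2}dk$ is a constant times $b^{-1-n/2}$. So (11) gives
$$\int_{\mathbb R^2}|G|\lesssim b^{-1}+\tau b^{-3/2}\lesssim b^{-1/2},\qquad \int_{\mathbb R^2\setminus\partial K}|\nabla G|\lesssim b^{-1/2}+\tau b^{-1}\lesssim1 .$$
The first bound and (10) give $\sqrt b\,|j|\lesssim1$.

The function $G$ is smooth up to $\partial K$ from either side, and by (11) its one-sided boundary values are $\lesssim(1+\tau)e^{-cb}\lesssim1$. Integrate (10) by parts once in the direction of $z$, separately on $K$ and on its complement. The second bound then gives $|z||j|\lesssim1$.

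Adding the two estimates proves (4). ∎

**Proof of Corollary 3.** Apply Theorem 2 at times $t/\delta$ and $s/\delta$. The drift terms cancel, leaving $H=(x'-x)/\sqrt\delta+O(1)$. Since $(x,t)\ne(x',s)$, (4) gives $j=O(\sqrt\delta)$. After the substitution $a\mapsto a/\delta$, the main term of (3) becomes
$$\kappa\int_{\delta+(t-s)/2}^{\delta+(t+s)/2}e^{-|x'-x+O(\sqrt\delta)|^2/(4a)}\,\frac{da}a .$$
It tends to the right side of (5) by bounded convergence.

Let $g_u(x)=(2\pi u)^{-1}e^{-|x|^2/(2u)}$. By the Itô isometry, the stated heat equation has covariance
$$\frac vw\int_0^sg_{t+s-2u}(x-x')\,du .$$
The substitution $a=(t+s)/2-u$ turns this into the right side of (5). ∎

This completes the proof of the main result.

## 5. A by-product: the stationary state

**Corollary 4.** *Assume (H).*

*(i) The gradients $(\xi_p-\xi_{p'})_{p,p'\in\mathcal R_m}$ have a unique stationary law $\mu_m$. It is centred Gaussian, and*
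$$\tfrac12\operatorname{Var}_{\mu_m}(\xi_{p+y}-\xi_p)=\frac v{m^2}\sum_{k\in\mathcal K_m\setminus\{0\}}\frac{1-\cos k\cdot y}{-\hat R(k)}\ \xrightarrow[m\to\infty]{}\ \Gamma(y):=\frac v{4\pi^2}\int_K\frac{1-\cos k\cdot y}{-\hat R(k)}\,dk .$$

*(ii) For a constant $c_0$,*
$$\Gamma(y)=2\kappa\log(1+|Vy|)+c_0+O\big((1+|y|)^{-1}\big).$$
*Consequently, with $d_{ij}=|V(y_i-y_j)|$,*
$$\lim_{m\to\infty}\operatorname{Cov}_{\mu_m}(\xi_{y_1}-\xi_{y_2},\,\xi_{y_3}-\xi_{y_4})=2\kappa\log\frac{(1+d_{14})(1+d_{23})}{(1+d_{13})(1+d_{24})}+O\Big(\frac1{1+\min(d_{13},d_{14},d_{23},d_{24})}\Big).\tag{12}$$

*(iii) Let $\phi\in C_c^\infty(\mathbb R^2)$ have integral zero. Under $\mu_m$, as $m\to\infty$ and then $\delta\to0$, the variable $\delta^2\sum_p\phi(\delta p)(\xi_p-\xi_0)$ converges in law to a centred Gaussian of variance*
$$-2\kappa\iint\phi(x)\phi(x')\log|V(x-x')|\,dx\,dx' .$$

*Proof.* (i) Since $A$ annihilates constants, the gradients solve a closed linear SDE and form a Feller process. From any deterministic start they are Gaussian. Their means tend to $0$, because $\operatorname{Re}\hat A(k)<0$ for $k\ne0$. By (8),
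$$\tfrac12\operatorname{Var}(\xi_{p+y,t}-\xi_{p,t})=\frac v{m^2}\sum_{k\in\mathcal K_m}(1-\cos k\cdot y)\int_0^te^{r\hat R(k)}\,dr,$$
which tends to the stated sum as $t\to\infty$. These variances determine all covariances of gradients by polarization. So the law of the gradients has the same limit from every start, and this limit is the unique stationary law. The Riemann sums converge because the integrand is bounded and is continuous away from $0$.

(ii) By (9) and monotone convergence,
$$\Gamma(y)=\lim_{t\to\infty}\big[\mathbb W_0(t,t)-\mathbb W_y(t,t)\big].$$
Take the limit along a sequence on which the bounded quantity $j(t,t,0)$ converges, say to $c_1$. Theorem 2 and the substitution $u=|Vy|^2/(4a)$ give
$$\Gamma(y)=\kappa\int_0^{|Vy|^2/4}\frac{1-e^{-u}}u\,du+c_1+O\big((1+|y|)^{-1}\big).$$
For $M\ge1$ we have $\int_0^M(1-e^{-u})\,du/u=\log M+\text{const}+O(e^{-M})$. This proves the expansion of $\Gamma$. By polarization, the left side of (12) equals
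$$\Gamma(y_1-y_4)+\Gamma(y_2-y_3)-\Gamma(y_1-y_3)-\Gamma(y_2-y_4),$$
and (12) follows.

(iii) The variable is centred Gaussian, so only its variance matters. Put $\phi_p=\delta^2\phi(\delta p)$. Then $\sum|\phi_p|=O(1)$ and $\sum\phi_p=O(\delta)$. As $m\to\infty$, the variance tends to
$$\sum_{p,p'}\phi_p\phi_{p'}\big[\Gamma(p)+\Gamma(p')-\Gamma(p-p')\big].$$
By (ii), this equals
$$-2\kappa\sum_{p,p'}\phi_p\phi_{p'}\log\big(\delta+|V(\delta p-\delta p')|\big)+O\big(\delta\log(1/\delta)\big).$$
Indeed, the terms independent of $p$ or of $p'$ are $O(\log(1/\delta))$ and carry a factor $\sum\phi_p$. The remainder $O((1+|p-p'|)^{-1})$ contributes $O(\delta)$.

Write the last sum as an integral, with $p=\lfloor x/\delta\rfloor$ and $p'=\lfloor x'/\delta\rfloor$. On its support the argument of the logarithm is bounded above and is $\gtrsim|x-x'|$. Dominated convergence finishes the proof. ∎

**Two remarks on the arXiv version of [BCT].**

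1. The four-point formula there has $(1+d_{14}d_{23})/(1+d_{13}d_{24})$ inside the logarithm. This agrees with (12), within the stated error, whenever the four distances are nonzero. When points coincide, the form (12) is needed. For example, if $y_1=y_3=0$ and $y_2=-y_4=y$, the covariance grows like $2\kappa\log|y|$ rather than $4\kappa\log|y|$.

2. We use the definitions $\hat A(k)=\sum_pA_{p,0}e^{-ip\cdot k}$ and $U=i\nabla\hat A(0)$ of [BCT], with $A_{p,p'}=A_{p'-p}$, as does [Ch]. The explicit expressions displayed in [BCT, Section 3.1] for the operator (1) correspond to the opposite sign of $k$.
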